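\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\mto}{\rightrightarrows}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\age}[1]{\lVert #1 \rVert}

\title{Borel functions with discrete range are better-quasi-ordered:\\ A finite basis theorem for synthetic descriptive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Borel functions from Baire space to the natural numbers are shown to be better-quasi-ordered by continuous reducibility, that is, by topological strong Weihrauch reducibility. The same holds for multivalued functions with a bounded number of solutions. Hence, for every jump operator $d$ on represented spaces, the $d$-continuous ones among these functions are described by finitely many forbidden functions. The proof rests on a guessing theorem for Borel functions along a shift.
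\end{abstract}

\section{Introduction}
\emph{Continuous reducibility} compares functions by how discontinuous they are: $f \leq g$ holds if $f = \tau \circ g \circ \sigma$ for continuous $\sigma$ and $\tau$. On characteristic functions this is Wadge reducibility up to complementation. In computable analysis it is known as topological strong Weihrauch reducibility \cite{bgp}. It also underlies the \emph{synthetic descriptive set theory} of \name{Pauly} and \name{de Brecht} \cite{pdb}, where classes of functions are given by endofunctors on represented spaces, and all of these classes are closed downwards under $\leq$.

One of the tasks set in \cite{pdb} is to understand how such endofunctors relate to each other. The model for an answer is the theorem of \name{Wadge} and \name{Martin} \cite{wadge,kechris} that the Borel sets form a hierarchy, with no infinite antichain and no infinite descending chain. We prove the corresponding theorem for functions with discrete range, at all Borel ranks and in ZFC.

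\begin{theorem}
\label{theo:main}
Continuous reducibility is a better-quasi-order on the Borel functions $f :\subseteq \Baire \to \N$. More generally, for each $k \geq 1$ it is a better-quasi-order on the Borel problems $f :\subseteq \Baire \mto \N$ with at most $k$ solutions per instance.
\end{theorem}

The theorem passes to every coarser quasi-order, in particular to ordinary continuous Weihrauch reducibility. It yields a finite basis theorem for every jump operator at once, and a better-quasi-ordering of all Borel equivalence relations. Simple examples show that neither the discreteness of the codomain nor the bound $k$ can be dropped.

The closest earlier result is due to \name{van Engelen}, \name{Miller} and \name{Steel} \cite{vems}. They showed that the Borel functions into a better-quasi-order $Q$ are better-quasi-ordered by the relation ``$f \leq_Q g \circ \sigma$ pointwise for some continuous $\sigma$'', and \name{Kihara} and \name{Montalb\'an} \cite{km} determined the resulting degrees. This gives Theorem \ref{theo:main} for any fixed finite codomain; see \cite[Section 1.1]{cp} for a statement about functions with finite image. It does not apply to the codomain $\N$, which is an infinite antichain: even the constant functions become comparable only through $\tau$. \name{Hertling} \cite{hertling} described the degrees of certain functions of low complexity by labelled forests, see also the survey \cite{selivanov}. The question whether $\leq$ is a well-quasi-order on functions with infinite image goes back to \name{Carroy} \cite{carroy}. \name{Carroy} and \name{Pequignot} \cite{cp} answered it positively for continuous functions with zero-dimensional analytic domain. Their theorem allows any separable metrizable codomain but no discontinuity, while ours allows any Borel rank but only a discrete codomain.

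As in \cite{vems}, we link winning strategies along a bad array, an idea that goes back to \name{Martin} and \name{Monk}. For a fixed finite codomain one can take $\tau = \id$ and finish with a Ramsey theorem. For the codomain $\N$, a function $\tau$ has to be supplied for each game, and the opposing strategy gets to see it. The new ingredient is a guessing theorem (Theorem \ref{theo:guess}), which provides functions $\tau$ that no Borel opponent can evade. It is related in spirit to hat problems solved by choosing representatives \cite{hardintaylor}. Its setting, trees that branch into sets from ultrafilters, is that of \name{Louveau} \cite{louveau}.

After fixing terminology, we prove the guessing theorem and then Theorem \ref{theo:main} in Section \ref{sec:core}. The only long proof is that of Proposition \ref{prop:germs}, and only its statement is used afterwards. Section \ref{sec:examples} contains the applications and the limiting examples.

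\subsection{Problems and endofunctors}
A \emph{Borel problem} $f :\subseteq \Baire \mto \N$ is a Borel subset of $\Baire \times \N$. Its section $f(x)$ is the set of \emph{solutions} to $x$, and $\dom f = \{x \mid f(x) \neq \emptyset\}$ is the set of \emph{instances}. A Borel function is the case of one solution per instance. We write $f \leq g$ if there are a continuous $\sigma : \dom f \to \dom g$ and a function $\tau : \N \to \N$ with
\[\tau[g(\sigma(x))] \subseteq f(x) \quad \text{for all } x \in \dom f.\]
For functions into other spaces, $f \leq g$ means $f = \tau \circ g \circ \sigma$, where $\sigma$ is continuous and $\tau$ is continuous on the image of $g \circ \sigma$.

A represented space $\mathbf{X} = (X,\delta)$ is a set with a partial surjection $\delta :\subseteq \Baire \to X$. A map between represented spaces is continuous if it is realized by a continuous function on names. A \emph{jump operator} \cite{debrecht} is a partial surjection $j :\subseteq \Baire \to \Baire$ such that for every partial continuous $F$ there is a partial continuous $F'$ with $F \circ j = j \circ F'$. It induces the endofunctor $d(X,\delta) = (X,\delta \circ j)$, which we also call a jump operator. Following \cite{pdb}, a map into $\mathbf{Y}$ is \emph{$d$-continuous} if it is continuous as a map into $d\mathbf{Y}$.

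\subsection{Better-quasi-orders}
Let $[\N]^\N$ be the space of strictly increasing sequences of natural numbers, and let $X^+$ be $X$ without its first entry. A \emph{bad array} in a quasi-order $Q$ is a locally constant $F : [\N]^\N \to Q$ with $F(X) \not\leq F(X^+)$ for all $X$. If there is none, $Q$ is a \emph{better-quasi-order} \cite{simpson}. Every better-quasi-order is a \emph{well-quasi-order}, meaning that it has no infinite antichain and no infinite descending chain. Equivalently, each of its upwards closed subsets is generated by finitely many elements.

We use three standard facts. Games on $\N$ with Borel payoff are determined (\name{Martin}, see \cite{kechris}). $\Pi^1_1$-statements are absolute for transitive models of enough set theory (\name{Mostowski}), and $\Pi^1_2$-statements are absolute for generic extensions (\name{Shoenfield}); see \cite{jech}. The continuum hypothesis (CH) is assumed only where indicated, and is removed by absoluteness in the proof of Theorem \ref{theo:main}.

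\section{Guessing along a shift}
\label{sec:core}

\subsection{Triangular arrays and sure sets}
Let $Z$ be the space of all triangular arrays $z = (z(i,j))_{i \leq j}$ of natural numbers, with the product topology. We write $z|n$ for the part of $z$ with $j < n$, and call such a finite array a \emph{node} of length $n$. The nodes form a countable tree with root $\emptyset$, whose branches are the elements of $Z$. The length of $p$ is $|p|$, and $D_p$ is the set of immediate successors of $p$.

The \emph{shift} is given by $z^+(i,j) = z(i+1,j+1)$, and $z^{+i}$ denotes its $i$-th iterate. It also maps a node $q$ of length $n+1$ to a node $q^+$ of length $n$, so that $(z|n+1)^+ = z^+|n$. Such a node $q$ is determined by its parent, its shift, and its \emph{corner} $q(0,n)$. The non-empty sets of the form
\[D_{p,r} = \{q \in D_p \mid q^+ = r\}\]
are called \emph{fibres}. They partition the nodes other than the root, and in each fibre the corner takes every value exactly once. We have $D_\emptyset = D_{\emptyset,\emptyset}$. For $p \neq \emptyset$, the set $D_p$ is the union of the fibres $D_{p,r}$ with $r \in D_{p^+}$.

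Fix an enumeration of the functions $\N \to \N$ that are eventually $0$. For $q \neq \emptyset$, let $c_q$ be the function whose index is the corner of $q$. For $z \in Z$, let $\tau_z(a)$ be the eventual value of the sequence $(c_{z|n}(a))_{n \geq 1}$ if this sequence is eventually constant, and $0$ otherwise. The map $z \mapsto \tau_z$ is Borel.

\begin{definition}
A \emph{coherent system} assigns to each node $p$ a non-principal ultrafilter $U_p$ on $D_p$, such that for $p \neq \emptyset$ the image of $U_p$ under the shift is $U_{p^+}$.

Given a coherent system, a \emph{large tree with stem $p$} is a tree $S$ of nodes comparable with $p$, such that $p \in S$ and $S \cap D_r \in U_r$ for every $r \in S$ extending $p$. A set $B \subseteq Z$ is \emph{sure at $p$} if it contains the set $[S]$ of branches of such a tree. It is \emph{sure} if it is sure at the root. A property holds \emph{almost surely} if it holds on a sure set.
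\end{definition}

The phrase ``almost all $q \in D_p$'' refers to $U_p$. The first three parts of the next lemma are standard for trees of this kind.

\begin{lemma}
\label{lemma:sure}
For every coherent system the following hold.
\begin{enumerate}
\item The sets that are sure at $p$ form a proper filter. A set is sure at $p$ iff it is sure at almost all $q \in D_p$.
\item Let $S$ be a large tree with stem $p$, and let $B_r$ be sure at $r$ for each $r \in S$ extending $p$. Then $\{z \in [S] \mid \forall n \geq |p| \ \ z \in B_{z|n}\}$ is sure at $p$.
\item If $B$ is Borel, then at each node either $B$ or its complement is sure.
\item If $B$ is sure, then so is $\{z \mid \forall i \geq 0 \ \ z^{+i} \in B\}$.
\end{enumerate}
\begin{proof}
\begin{enumerate}
\item Intersect, restrict, or take the union of the witnessing trees.
\item Let $S_r$ witness that $B_r$ is sure at $r$. Keep those $q \in S$ that belong to $S_r$ whenever $p \subseteq r \subseteq q$. Only finitely many constraints apply to the successors of any one node, so the resulting tree is large.
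\item The sets with this property are closed under complements. By (1) and downward induction on the length of the node, they include all sets depending on only finitely many entries. Suppose that each $B_m$ has the property and that $B = \bigcup_m B_m$ is not sure at $p$. By (1), there is a large tree $S$ with stem $p$ such that $B$ is not sure at any $r \in S$ extending $p$. Every $Z \setminus B_m$ is then sure at every such $r$. Apply (2), using $Z \setminus B_m$ at the nodes of length $|p| + m$.
\item By coherence, if $p \neq \emptyset$ and $B'$ is sure at $p^+$, then $\{z \mid z^+ \in B'\}$ is sure at $p$. Hence $\{z \mid z^{+i} \in B\}$ is sure at every node of length $i$, and (2) applies.\qedhere
\end{enumerate}
\end{proof}
\end{lemma}

\subsection{Germs}
We want a coherent system for which every Borel $v : Z \to \N$ satisfies $v(z) = \tau_z(v(z^+))$ almost surely. At a node $p$, the value $v(z)$ is in general not yet known. What is known is a \emph{germ}, describing how the value depends on the entries still to come. We shall equip $p$ with a map $\Phi_p$ that guesses the germ of $v(z)$ from the germ of $v(z^+)$. At the root the two germs coincide, so the identity is a correct guess. We then arrange that correct guesses persist until both germs have become numbers.

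There is a circle here, since the germs are defined from the ultrafilters, while the ultrafilters have to respect the guesses. It is broken by creating the germs in $\omega_1$ stages.

\begin{proposition}[CH]
\label{prop:germs}
There are a coherent system $(U_p)$, sets $T_p \supseteq \N$ of \emph{germs at $p$}, an ordinal \emph{age} $\age{\eta}$ for each germ $\eta$, and maps $\Phi_p : T_{p^+} \to T_p$ for $p \neq \emptyset$, with the following properties.
\begin{enumerate}
\item[(G1)] The germs of age $0$ are the natural numbers. Each $\eta \in T_p$ determines a germ $\eta_q \in T_q$ for every $q \in D_p$. If $\eta \in \N$ then $\eta_q = \eta$, and otherwise $\age{\eta_q} < \age{\eta}$.
\item[(G2)] For every family $(\zeta_q)_{q \in D_p}$ with $\zeta_q \in T_q$ there is $\eta \in T_p$ with $\eta_q = \zeta_q$ for almost all $q$.
\item[(G3)] $\Phi_p(a) = c_p(a)$ for $a \in \N$.
\item[(G4)] If $\xi \in T_\emptyset$, then $\Phi_q(\xi) = \xi_q$ for almost all $q \in D_\emptyset$.
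\item[(G5)] If $p \neq \emptyset$, $\eta \in T_{p^+}$ and $u = \Phi_p(\eta)$, then almost all $q \in D_p$ satisfy
\[\age{u} \leq \age{\eta_{q^+}} \ \Longrightarrow \ \Phi_q(\eta_{q^+}) = u_q.\]
\end{enumerate}
\begin{proof}
Using CH, enumerate the set $H(\omega_1)$ of hereditarily countable sets as $(h_\alpha)_{1 \leq \alpha < \omega_1}$. At stage $\alpha < \omega_1$ we define, for each node $p$, countably many germs of age $\alpha$, and a countable family $U_p^\alpha$ of subsets of $D_p$. This family is closed under finite intersections and includes $U_p^\beta$ for all $\beta < \alpha$. We also define the maps $\Phi_p$ on the germs of age $\alpha$.

\medskip\noindent\textbf{Stage $0$.}
The germs of age $0$ and the maps $\Phi_p$ on them are prescribed by (G1) and (G3). For $p \neq \emptyset$, let $U_p^0$ consist of the sets
\[\{q \in D_p \mid \forall a < m \ \ c_q(a) = c_p(a)\}, \qquad m \in \N.\]
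Define $U_\emptyset^0$ in the same way, with the identity in place of $c_p$.

\medskip\noindent\textbf{The frame of stage $\alpha \geq 1$.}
Choose a countable $N_\alpha \prec H(\omega_1)$ whose elements include $h_\alpha$ and the sequence of all objects chosen at earlier stages. Then $N_\alpha$ is transitive, includes the earlier models, and contains an enumeration of each of its non-empty elements. Germs of age less than $\alpha$ are called \emph{old}.

The nodes are treated in order of length. At the node $p$, we construct $U_p^\alpha$ as a non-principal ultrafilter of the Boolean algebra $N_\alpha \cap \mathcal{P}(D_p)$. We then consider, modulo $U_p^\alpha$, the functions in $N_\alpha$ that assign to each $q \in D_p$ an old germ at $q$. Each old germ $\eta$ at $p$ gives such a function, namely $q \mapsto \eta_q$. From every class not represented by an old germ we pick one function $\eta$, and write $\eta_q$ for its value at $q$. These are the germs of age $\alpha$ at $p$. Thus (G1) holds, and so does the following.
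\begin{enumerate}
\item[($*$)] Every function as above agrees $U_p^\alpha$-almost everywhere with a germ of age at most $\alpha$. Two distinct germs of age at most $\alpha$ at $p$ differ $U_p^\alpha$-almost everywhere.
\end{enumerate}

\medskip\noindent\textbf{The invariants.}
A \emph{pattern} for the fibre $D_{p,r}$ is a finite partial map $\theta$ from germs at $r$ to germs at $p$. A node $q \in D_{p,r}$ \emph{obeys} $\theta$ if
\[\Phi_q(\zeta) = \theta(\zeta)_q \quad \text{for all } \zeta \in \dom\theta \text{ with } \age{\theta(\zeta)} \leq \age{\zeta}.\]
So an entry of $\theta$ whose value has greater age than its argument imposes nothing. Put $\alpha^* = \max\{\alpha,1\}$. We maintain two invariants, the first of them only for $\alpha \geq 1$.
\begin{enumerate}
\item[(A$_\alpha$)] If $A \in N_\alpha$ is an infinite subset of a fibre, and all arguments of a pattern $\theta$ for this fibre have age $\alpha$, then infinitely many $q \in A$ obey $\theta$.
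\item[(B$_\alpha$)] Let $p \neq \emptyset$, $A \in U_p^\alpha$ and $\ell \in \N$, and let $V$ be a finite set of germs of age less than $\alpha^*$ at $p$. Then there are a finite set $E$ of germs of age at most $\alpha$ at $p^+$ and a set $Y \in U_{p^+}^\alpha$ such that the following holds for all $r \in Y$. If a pattern $\theta$ for $D_{p,r}$ has its values in $V$ and has at most $\ell$ arguments, each of age less than $\alpha^*$ and outside $\{\eta_r \mid \eta \in E\}$, then infinitely many $q \in A \cap D_{p,r}$ obey $\theta$.
\end{enumerate}
The second invariant says that a set in $U^\alpha_p$ constrains the guesses at only finitely many germs.\footnote{The finite exceptional set is reminiscent of Kumabe--Slaman forcing \cite{shoreslaman}, but nothing from that theory is used.} For (B$_0$) and the $m$-th set in $U^0_p$, take $E = \{0,\ldots,m-1\}$ and $Y = D_{p^+}$.

The first invariant has the following consequence for patterns whose arguments were created at completed stages.
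\begin{enumerate}
\item[(C)] Let $\gamma \geq 1$, and let $A \in N_\gamma$ be a subset of a fibre. If infinitely many $q \in A$ obey the restriction of $\theta$ to the arguments of age less than $\gamma$, then infinitely many $q \in A$ obey $\theta$.
\end{enumerate}
To see this, go through the ages $\delta \geq \gamma$ of the remaining arguments in increasing order. The set of $q \in A$ obeying the part of $\theta$ with arguments of age less than $\delta$ is defined from data of stages before $\delta$ and from $A$. It therefore lies in $N_\delta$, and (A$_\delta$) applies to it.

We now carry out stage $\alpha \geq 1$.

\medskip\noindent\textbf{Step 1: The root.}
For an old germ $\xi$ at the root, let $R_\xi = \{q \in D_\emptyset \mid \Phi_q(\xi) = \xi_q\}$. Choose $U_\emptyset^\alpha$ to include the earlier families $U_\emptyset^\beta$ and to contain all these sets $R_\xi$. This is possible provided that all finite intersections of the sets involved are infinite. For $\alpha = 1$ this is clear. For a limit $\alpha$, each $R_\xi$ already belongs to an earlier family. For $\alpha = \beta + 1$ with $\beta \geq 1$, only the germs $\xi$ of age $\beta$ are new to this requirement. Apply (A$_\beta$) to a set in $U_\emptyset^\beta$ and the identity pattern on finitely many of them.

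\medskip\noindent\textbf{Step 2: Initial demands.}
A \emph{demand} at a node $q \neq \emptyset$ is a finite partial map from the germs of age $\alpha$ at $q^+$ to the old germs at $q$. Suppose that all nodes of length $n$ have been treated, and let $D_{p,r}$ be a fibre with $|p| = |r| = n$. There are countably many pairs $(A,\theta)$ as in (A$_\alpha$) for this fibre such that the values of $\theta$ have age at most $\alpha$. Choose pairwise disjoint infinite sets $A_\theta \subseteq A$, one for each pair. Give each $q \in A_\theta$ the \emph{initial demand} $\zeta \mapsto \theta(\zeta)_q$, and give all other nodes of the fibre the empty demand. In Step 3, the map $\Phi_q$ will be made to extend the initial demand at $q$. This secures (A$_\alpha$).

\medskip\noindent\textbf{Step 3: A node $p \neq \emptyset$.}
The node $p^+$ has been treated. In this step and the next, ``almost all $r$'' refers to $U_{p^+}^\alpha$. Call a subset $A \in N_\alpha$ of $D_p$ \emph{thick} if $A \cap D_{p,r}$ is infinite for almost all $r$. If a union of two sets in $N_\alpha$ is thick, then one of them is thick.

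For a demand $\phi$ at $p$, let $[\phi]$ be the set of those $q \in D_p$ that satisfy
\[\age{\phi(\eta)} \leq \age{\eta_{q^+}} \ \Longrightarrow \ \Phi_q(\eta_{q^+}) = \phi(\eta)_q \qquad \text{for all } \eta \in \dom\phi.\]
All germs $\eta_{q^+}$ occurring here are old, so $[\phi]$ is already defined and belongs to $N_\alpha$. By ($*$), for almost all $r$ the assignment $\eta_r \mapsto \phi(\eta)$ is a pattern $\phi_r$. In that case $[\phi] \cap D_{p,r}$ is the set of nodes obeying $\phi_r$.

Let $\mathcal{B} = \bigcup_{\beta < \alpha} U_p^\beta$. A \emph{condition} is a pair $(\phi,A)$ of a demand and a subset $A \in N_\alpha$ of $D_p$, such that $A \cap B \cap [\psi]$ is thick for all $B \in \mathcal{B}$ and all demands $\psi \supseteq \phi$.

\smallskip\noindent\emph{Claim 1. The pair $(\phi,D_p)$ is a condition for every demand $\phi$.}

Let $B \in U_p^\beta$ with $\beta < \alpha$, and let $\psi$ be a demand. Apply (B$_\beta$) to $B$, with $\ell$ the size of $\psi$ and $V$ the set of values of $\psi$ of age less than $\beta^*$. This gives $E$ and $Y$. The germs in $E$ are old, and those in $\dom\psi$ are not. By ($*$), almost all $r$ lie in $Y$ and are such that $\psi_r$ is a pattern with no argument in $\{\eta_r \mid \eta \in E\}$. For these $r$, infinitely many $q \in B \cap D_{p,r}$ obey the restriction of $\psi_r$ to the arguments of age less than $\beta^*$, since the entries of this restriction with values outside $V$ impose nothing. By (C) with $\gamma = \beta^*$, infinitely many of them obey $\psi_r$. So $B \cap [\psi]$ is thick.

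\smallskip\noindent\emph{Claim 2. Let $(\phi,A)$ be a condition and $C \in N_\alpha \cap \mathcal{P}(D_p)$. Then either $(\phi,A \cap C)$ is a condition, or $(\psi,A \setminus C)$ is a condition for some $\psi \supseteq \phi$.}

If the first alternative fails, then $A \cap C \cap B_0 \cap [\psi]$ is not thick for some $B_0 \in \mathcal{B}$ and $\psi \supseteq \phi$. For any $B \in \mathcal{B}$ and $\chi \supseteq \psi$, the set $A \cap B \cap B_0 \cap [\chi]$ is thick, but its part inside $C$ is not. So its part outside $C$ is thick, as required.

\smallskip
A condition $(\phi,A)$ remains a condition if we extend $\phi$, or if we replace $A$ by $A \cap [\phi]$. Starting from the initial demand at $p$, we can therefore build conditions $(\phi^i,A^i)_{i \in \N}$ such that
\begin{itemize}
\item the $\phi^i$ increase, the $A^i$ decrease, and $A^i \subseteq [\phi^i]$;
\item every germ of age $\alpha$ at $p^+$ is in the domain of some $\phi^i$;
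\item every $C \in N_\alpha \cap \mathcal{P}(D_p)$ contains, or is disjoint from, some $A^i$.
\end{itemize}
Define $\Phi_p$ on the germs of age $\alpha$ as $\bigcup_i \phi^i$. Let $U_p^\alpha$ consist of the sets in $N_\alpha \cap \mathcal{P}(D_p)$ that contain some $A^i$. This is an ultrafilter, and each of its members meets each $B \in \mathcal{B}$ in a thick set. Hence it is non-principal, includes $\mathcal{B}$, and contains the preimage under the shift of every set in $U_{p^+}^\alpha$.

\medskip\noindent\textbf{Step 4: Verifying (B$_\alpha$) at $p$.}
It suffices to consider $A = A^i$. Fix $\ell$ and $V$. Call a pattern for $D_{p,r}$ \emph{bad} if it has at most $\ell$ arguments, all of them old, has its values in $V$, and is obeyed by only finitely many $q \in A^i \cap D_{p,r}$.

In $N_\alpha$, choose an enumeration $\eta^0, \eta^1, \ldots$ of the old germs at $p^+$ together with the elements of $\dom\phi^i$. Let $Y_j$ be the set of $r \in D_{p^+}$ for which there is a bad pattern with no argument among $\eta^0_r,\ldots,\eta^{j-1}_r$. The sequence $(Y_j)$ is decreasing and belongs to $N_\alpha$. If some $Y_j$ is not in $U_{p^+}^\alpha$, then its complement and $E = \{\eta^0,\ldots,\eta^{j-1}\}$ witness (B$_\alpha$).

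Suppose instead that every $Y_j$ is in $U_{p^+}^\alpha$. Working in $N_\alpha$, enumerate $D_{p^+}$ as $(r_m)_{m \in \N}$. For $r = r_m \in Y_0$, choose a bad pattern $\theta_r$ witnessing $r \in Y_j$ for the largest possible $j \leq m$, and list its entries. Since $U_{p^+}^\alpha$ is non-principal, for each fixed $j$ the germ $\eta^j_r$ is not an argument of $\theta_r$ for almost all $r$. As $\ell$ and $V$ are finite, there are $\ell' \leq \ell$ and $u^1,\ldots,u^{\ell'} \in V$ such that
\[\theta_r = \{(\zeta^1_r,u^1),\ldots,(\zeta^{\ell'}_r,u^{\ell'})\} \quad \text{for almost all } r,\]
where the functions $\zeta^t$ are in $N_\alpha$ and the listed arguments are distinct. By ($*$) we may take the $\zeta^t$ to be germs of age at most $\alpha$ at $p^+$. They are pairwise distinct, and they differ from every $\eta^j$. So they have age exactly $\alpha$ and lie outside $\dom\phi^i$. Thus
\[\psi = \phi^i \cup \{(\zeta^1,u^1),\ldots,(\zeta^{\ell'},u^{\ell'})\}\]
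is a demand. For almost all $r$, every node in $[\psi] \cap D_{p,r}$ obeys the bad pattern $\theta_r$. Hence $A^i \cap [\psi]$ is not thick, although $(\phi^i,A^i)$ is a condition. This contradiction proves (B$_\alpha$) and completes the stage.

\medskip\noindent\textbf{The end of the construction.}
Let $U_p = \bigcup_\alpha U_p^\alpha$, and let $T_p$ be the set of all germs created at $p$. Every hereditarily countable set lies in $N_\alpha$ for all sufficiently large $\alpha$. So $(U_p)$ is a coherent system. A family as in (G2) is hereditarily countable and its ages are bounded below $\omega_1$, so (G2) follows from ($*$). Properties (G1) and (G3) hold by definition, and (G4) holds by Step 1. Finally, (G5) holds for germs of age $0$ by the choice of $U_p^0$, and for the others because the sets $[\phi^i]$ belong to $U_p$.
\end{proof}
\end{proposition}

\subsection{The guessing theorem}
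By iterating (G1), a germ $\eta$ at $p$ determines a germ $\eta_r$ at every node $r$ extending $p$, with $\eta_p = \eta$. Along a branch $z$ through $p$, the ages of the germs $\eta_{z|n}$ decrease until they reach $0$. So these germs are eventually equal to a fixed natural number, which we denote by $\eta(z)$.

\begin{theorem}[Guessing theorem, CH]
\label{theo:guess}
There is a coherent system such that every Borel function $v : Z \to \N$ satisfies
\[v(z) = \tau_z(v(z^+)) \quad \text{almost surely.}\]
\begin{proof}
We use the system from Proposition \ref{prop:germs}, and proceed in three steps.

\smallskip\noindent\emph{There is a germ $\xi \in T_\emptyset$ with $v(z) = \xi(z)$ almost surely.}
Call a node $p$ \emph{resolved} if, for some $\eta \in T_p$, the set of branches $z$ through $p$ with $v(z) = \eta(z)$ is sure at $p$. If almost all $q \in D_p$ are resolved, then so is $p$, by (G2) and Lemma \ref{lemma:sure} (1). So if the root were not resolved, there would be a large tree with stem $\emptyset$ consisting of unresolved nodes. Numbers are germs, so no set $v^{-1}(a)$ is sure at an unresolved node. By Lemma \ref{lemma:sure} (3), its complement is sure there. Lemma \ref{lemma:sure} (2) then provides a branch $z$ with $v(z) \neq a$ for all $a \in \N$, which is absurd.

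\smallskip\noindent\emph{Almost surely, $\age{\xi_{z|n}} \leq \age{\xi_{z^+|n}}$ for all $n$.}
This is a Borel property of $z$. If it does not hold almost surely, then almost surely there is a least $n = m(z)$ at which the inequality fails. By Lemma \ref{lemma:sure} (3) and (4), one of the relations $m(z) > m(z^+)$ and $m(z) \leq m(z^+)$ holds almost surely, and hence holds for all iterated shifts of some branch. In the first case we get an infinite descending sequence of natural numbers. In the second case, since ages do not increase along a branch,
\[\age{\xi_{z^+|m(z^+)}} \leq \age{\xi_{z^+|m(z)}} < \age{\xi_{z|m(z)}}.\]
This gives an infinite descending sequence of ordinals. Both cases are impossible.

\smallskip\noindent\emph{The guess is correct.}
Form a large tree $S$ with stem $\emptyset$ as follows. At the root, keep the successors given by (G4) for $\xi$. At a node $p \neq \emptyset$, keep the successors given by (G5) for the germ $\eta = \xi_{p^+}$. Almost surely, $z$ lies in $[S]$, satisfies the inequalities of the second step, and satisfies $v(z) = \xi(z)$ and $v(z^+) = \xi(z^+)$. For such $z$ we show by induction that
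\begin{equation}
\label{eq:guess}
\Phi_{z|n+1}(\xi_{z^+|n}) = \xi_{z|n+1} \quad \text{for all } n.
\end{equation}
For $n = 0$ this is (G4). Suppose that it holds for $n$, and put $p = z|n+1$ and $q = z|n+2$. For $\eta = \xi_{p^+}$ we have $u = \Phi_p(\eta) = \xi_{z|n+1}$ and $\eta_{q^+} = \xi_{z^+|n+1}$. The second step gives $\age{u} \leq \age{\eta_{q^+}}$. So (G5) yields $\Phi_q(\eta_{q^+}) = u_q$, which is (\ref{eq:guess}) for $n+1$.

For large $n$, the two germs in (\ref{eq:guess}) are the numbers $v(z^+)$ and $v(z)$. By (G3), we have $c_{z|n+1}(v(z^+)) = v(z)$ for all large $n$. This means that $\tau_z(v(z^+)) = v(z)$.
\end{proof}
\end{theorem}

\subsection{Choosing strategies}
We shall need winning strategies that depend on $z$ in a Borel way. They can be found on a sure set, by the usual reading of names in a forcing with the countable chain condition.

\begin{lemma}
\label{lemma:select}
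Fix a coherent system. Let $C \subseteq Z \times \Baire$ be coanalytic, and suppose that in every generic extension all sections $C_z$ are non-empty. Then there are a sure Borel set $Z_0$ and a Borel map $s : Z_0 \to \Baire$ with $(z,s(z)) \in C$ for all $z \in Z_0$.
\begin{proof}
Let $\mathbb{L}$ be the set of large trees with arbitrary stems, ordered by inclusion. Trees with the same stem are compatible, so all antichains are countable. Let $\dot z$ name the union of the stems in the generic filter, and let $\dot s$ be a name such that $(\dot z,\dot s) \in C$ is forced. For a sufficiently large regular $\kappa$, take a countable $M \prec H(\kappa)$ containing $\mathbb{L}$, these names, and a code for $C$.

For $z \in Z$, the set $G_z = \{S \in \mathbb{L} \cap M \mid z \in [S]\}$ is a filter on $\mathbb{L} \cap M$. Indeed, the intersection of two of its members is a large tree with the longer of the two stems. If $\mathcal{A} \in M$ is a maximal antichain, then $\mathcal{A} \subseteq M$, and the Borel set $B_\mathcal{A} = \bigcup_{S \in \mathcal{A}} [S]$ meets $[S']$ for every $S' \in \mathbb{L}$. So the complement of $B_\mathcal{A}$ is sure at no node, and $B_\mathcal{A}$ is sure at every node by Lemma \ref{lemma:sure} (3). By Lemma \ref{lemma:sure} (2), the intersection $Z_0$ of the countably many sets $B_\mathcal{A}$ is sure.

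For $z \in Z_0$, the filter $G_z$ is generic over $M$ and interprets $\dot z$ as $z$. Let $s(z)$ be its interpretation of $\dot s$. Then $s(z)(n) = a$ iff some $S \in G_z$ forces $\dot s(n) = a$, so $s$ is Borel. The statement $(z,s(z)) \in C$ holds in $M[G_z]$. It is $\Pi^1_1$, hence true by Mostowski absoluteness.
\end{proof}
\end{lemma}

\subsection{Proof of Theorem \ref{theo:main}}
\begin{proof}
Suppose that $F$ is a bad array of Borel problems with at most $k$ solutions per instance. Being locally constant, $F$ is given by a countable partition of $[\N]^\N$ into basic clopen sets, with a Borel code for each piece. That these data describe an array of such problems is a $\Pi^1_1$-statement. The pair $(F(X),F(X^+))$ depends only on a finite part of $X$, and $f \not\leq g$ is a $\Pi^1_2$-statement about the codes. By Shoenfield absoluteness, $F$ remains a bad array in every generic extension. After passing to such an extension, we may therefore assume CH. Fix the coherent system of Theorem \ref{theo:guess}.

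For Borel problems $f$, $g$ and a function $\tau : \N \to \N$, consider the following game $G(f,g,\tau)$. Players I and II alternately choose the entries of $x \in \Baire$ and $y \in \Baire$, with I moving first. Player II wins iff
\[x \notin \dom f, \qquad \text{or} \qquad y \in \dom g \ \text{ and } \ \tau[g(y)] \subseteq f(x).\]
A winning strategy for II, together with $\tau$, witnesses $f \leq g$. The game is Borel. So if $f \not\leq g$, then I has a winning strategy, whatever $\tau$ is.

Let $X_z = (z(i,i))_{i \in \N}$ be the diagonal of $z$, so that $X_{z^+} = X_z^+$. Let $C$ be the set of pairs $(z,s)$ such that either $X_z$ is not strictly increasing, or $s$ codes a winning strategy for I in the game
\[G\big(F(X_z),\, F(X_{z^+}),\, \tau_z\big).\]
The set $C$ is coanalytic, and in every generic extension its sections are non-empty. Take $Z_0$ and $s$ from Lemma \ref{lemma:select}.

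Almost surely $z(0,0) < z(1,1)$, because for $|p| = 1$ the shift maps $U_p$ to the non-principal ultrafilter $U_\emptyset$. By Lemma \ref{lemma:sure} (4), the Borel set
\[Z_1 = \{z \mid \forall i \ \ z^{+i} \in Z_0 \text{ and } z(i,i) < z(i+1,i+1)\}\]
is sure. It is closed under the shift.

Define $x_z \in \Baire$ for all $z \in Z_1$ simultaneously, by recursion on $n$: let $x_z(n)$ be the move prescribed by $s(z)$ when II has played the first $n$ entries of $x_{z^+}$. The map $z \mapsto x_z$ is Borel, and $(x_z,x_{z^+})$ is a play that follows $s(z)$. As I wins this play, $x_z \in \dom F(X_z)$. This holds for all $z \in Z_1$, and so also for $z^+$ in place of $z$. Writing $W(z) = F(X_z)(x_z)$ for the set of solutions, the win of I therefore means that
\begin{equation}
\label{eq:bad}
\tau_z[W(z^+)] \not\subseteq W(z) \qquad \text{for all } z \in Z_1.
\end{equation}

Each $W(z)$ has between $1$ and $k$ elements. List them in increasing order as $v_1(z),\ldots,v_k(z)$, repeating the largest if necessary, and put $v_i(z) = 0$ outside $Z_1$. The functions $v_i$ are Borel. By Theorem \ref{theo:guess}, almost surely $z \in Z_1$ and $\tau_z(v_i(z^+)) = v_i(z)$ for all $i \leq k$. For such a $z$ we have $\tau_z[W(z^+)] = W(z)$, contradicting (\ref{eq:bad}).
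\end{proof}

\section{Applications and examples}
\label{sec:examples}

\subsection{Finite bases for endofunctors}
A finite basis theorem says that a function lies outside a given class exactly when one of finitely many specific functions reduces to it. Such theorems are usually proved one class at a time. For discrete codomains they now hold for all jump operators, with no definability assumption on the operator.

\begin{corollary}
\label{corr:basis}
For every jump operator $d$ there is a finite set $\mathcal{F}_d$ of Borel functions $g :\subseteq \Baire \to \N$ such that, for all Borel $f :\subseteq \Baire \to \N$,
\[f \text{ is $d$-continuous} \quad \Longleftrightarrow \quad g \not\leq f \text{ for all } g \in \mathcal{F}_d.\]
The same holds for Borel problems with at most $k$ solutions per instance.
\begin{proof}
Every $\tau : \N \to \N$ is continuous, so it is also continuous as a map $d\N \to d\N$. Hence, if $f$ is $d$-continuous and $g \leq f$, then $g$ is $d$-continuous. The functions that are not $d$-continuous thus form an upwards closed subset of a well-quasi-order, and this subset is finitely generated.
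\end{proof}
\end{corollary}

The same argument applies to the $d$-measurable functions, which are also closed under composition with continuous maps on both sides \cite[Section 2.2]{pdb}. Moreover, a function $f : (X,\delta) \to \N$ is $d$-continuous iff $f \circ \delta$ is. So the corollary covers functions on arbitrary represented spaces, as long as $f \circ \delta$ is Borel.

\subsection{Endofunctors with discrete advice}
Let $(\Psi_e)_{e \in \Baire}$ be a standard parametrization of the partial functions from $\N$ to $\Baire$. For a Borel function $f :\subseteq \Baire \to \N$ with non-empty domain, put $j_f\langle e,x\rangle = \Psi_e(f(x))$. A code for $F \circ \Psi_e$ is computable from $e$ and a code for the continuous function $F$. So $j_f$ is a jump operator, and the induced endofunctor $d_f$ is computable in the sense of \cite{pdb}. The $d_f$-continuous maps are those that can be realized continuously with one call to $f$. For example, the finite mindchange endofunctor $^\nabla$ arises, up to isomorphism, when $f$ takes the limit of an eventually constant sequence of numbers.

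Order jump operators by $d \preceq d'$ iff $\id : d\mathbf{X} \to d'\mathbf{X}$ is continuous for all $\mathbf{X}$.

\begin{corollary}
The endofunctors $d_f$, for Borel functions $f :\subseteq \Baire \to \N$ with non-empty domain, are better-quasi-ordered by $\preceq$.
\begin{proof}
Let $f = \tau \circ g \circ \sigma$. From $e$ we can continuously find $e'$ with $\Psi_{e'} = \Psi_e \circ \tau$. Then $j_f\langle e,x\rangle = j_g\langle e',\sigma(x)\rangle$. So $f \leq g$ implies $d_f \preceq d_g$, and Theorem \ref{theo:main} applies.
\end{proof}
\end{corollary}

\subsection{Borel equivalence relations}
Borel equivalence relations are treated in \cite{pdb} as examples of represented spaces. For Borel equivalence relations $E$ and $E'$ on $\Baire$, write $E \sqsubseteq E'$ if some continuous $\sigma : \Baire \to \Baire$ sends $E$-inequivalent points to $E'$-inequivalent points. This is a continuous homomorphism between the complements of the two relations.

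\begin{corollary}
The Borel equivalence relations on $\Baire$ are better-quasi-ordered by $\sqsubseteq$.
\begin{proof}
By \name{Silver}'s theorem \cite{silver}, a Borel equivalence relation with uncountably many classes has a Cantor set of pairwise inequivalent points. Since $\Baire$ embeds into that set, such a relation is a greatest element for $\sqsubseteq$. If $F$ were a bad array, no $F(X^+)$ could be a greatest element. So $X \mapsto F(X^+)$ would be a bad array of relations with countably many classes. These are the kernels of Borel functions $\Baire \to \N$, and $f \leq g$ implies $\ker f \sqsubseteq \ker g$. This contradicts Theorem \ref{theo:main}.
\end{proof}
\end{corollary}

Applying this to kernels shows that \emph{all} Borel functions $\Baire \to \Baire$ are better-quasi-ordered by the relation ``$f = \tau \circ g \circ \sigma$ for some continuous $\sigma$ and some arbitrary $\tau$''.

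\subsection{The bound on the number of solutions}
The bound $k$ in Theorem \ref{theo:main} cannot be replaced by mere finiteness. This is shown by a hierarchy of \name{Weihrauch} \cite{weihrauch}, and we recall the short argument.

For $n \geq 2$, an instance of $\mathrm{ACC}_n$ is a sequence in $\{0,\ldots,n\}^\N$ with at most one non-zero entry. The solutions are those elements of $\{1,\ldots,n\}$ that do not occur in it. Suppose that $(\sigma,\tau)$ reduces $\mathrm{ACC}_n$ to $\mathrm{ACC}_m$, where $n < m$. Every $a \in \{1,\ldots,n\}$ is excluded by instances arbitrarily close to $0^\N$. If $\sigma(0^\N)$ has a non-zero entry, then it shares a solution $b$ with the images of all nearby instances, and excluding $\tau(b)$ defeats the reduction. Otherwise $\tau$ maps $\{1,\ldots,m\}$ into $\{1,\ldots,n\}$, so some $a$ has two preimages. An instance of $\mathrm{ACC}_m$ excludes at most one of them, so excluding $a$ defeats the reduction. Hence $\mathrm{ACC}_n \not\leq \mathrm{ACC}_m$ whenever $n < m$.

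\subsection{Codomains with a limit point}
The guesses $\tau_z$ are free to identify infinitely many numbers. This freedom is essential, and one limit point in the codomain removes it.

A permutation $\pi$ of $\{1,\ldots,k\}$ is \emph{contained} in a permutation $\rho$ if there are $j_1 < \cdots < j_k$ such that $\rho(j_i) < \rho(j_{i'})$ iff $\pi(i) < \pi(i')$. There is an infinite set of permutations none of which is contained in another \cite{spielmanbona}.

\begin{proposition}
Let $Y$ be separable and metrizable. The Borel functions $\Baire \to Y$ are well-quasi-ordered by $\leq$ iff $Y$ is discrete.
\begin{proof}
If $Y$ is discrete, then it is countable and Theorem \ref{theo:main} applies. Otherwise $Y$ contains a copy of the convergent sequence $\N \cup \{\infty\}$.

Let $C_k$ be the set of $x \in \{0,1\}^\N$ with fewer than $k$ ones, and let $h(x)$ be one more than the number of ones in $x$. List the increasing $k$-tuples of natural numbers as $(a^n_1,\ldots,a^n_k)_{n \in \N}$, each infinitely often. For a permutation $\pi$ of $\{1,\ldots,k\}$, define $f_\pi$ on the one-point compactification $(\N \times C_k) \cup \{*\}$ by
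\[f_\pi(*) = \infty, \qquad f_\pi(n,x) = a^n_{\pi(h(x))}.\]
The domain is countable and compact. So $f_\pi$ is Borel, and composing it with a retraction gives an equivalent function on $\Baire$. It suffices to show that if $(\sigma,\tau)$ reduces $f_\pi$ to $f_\rho$, then $\pi$ is contained in $\rho$.

For both functions, $*$ is the only point all of whose neighbourhoods have infinite image. Hence $\sigma(*) = *$ and $\tau(\infty) = \infty$. By continuity of $\tau$, each natural number has only finitely many preimages. We can therefore choose $n$ such that all preimages of $a^n_i$ are smaller than all preimages of $a^n_{i+1}$, for every $i < k$.

Let $x_1 = 0^\N$. Then $\sigma(n,x_1) = (m,y_1)$ for some $m$ and $y_1$. Obtain $x_{i+1}$ from $x_i$ by adding a one so late that $\sigma(n,x_{i+1}) = (m,y_{i+1})$ with $h(y_{i+1}) \geq h(y_i)$. Put $j_i = h(y_i)$, and let $(b_1,b_2,\ldots)$ be the $m$-th tuple used for $f_\rho$. Then $\tau(b_{\rho(j_i)}) = a^n_{\pi(i)}$ for all $i \leq k$. So the $j_i$ are strictly increasing, and by the choice of $n$ we have $\rho(j_i) < \rho(j_{i'})$ iff $\pi(i) < \pi(i')$.
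\end{proof}
\end{proposition}

\section{Concluding remarks}
Theorem \ref{theo:main} shows that the Borel functions with discrete range form a hierarchy, but it does not describe that hierarchy. A natural next step would be a system of notations for its degrees, like the one in \cite{km} for a fixed better-quasi-order of values. This might also identify the sets $\mathcal{F}_d$ of Corollary \ref{corr:basis} for concrete endofunctors. The present proof gives no bound on their size.

The argument is far from constructive. The conclusion that every Borel $v : Z \to \N$ satisfies $v(z) = \tau_z(v(z^+))$ for \emph{some} $z$ is absolute, so it is a theorem of ZFC about an explicit Borel map $z \mapsto \tau_z$. We reach it only through ultrafilters built under CH. It would be good to have a direct proof, and to know how much set theory this statement requires.

\begin{thebibliography}{99}
\bibitem{bgp} V.~Brattka, G.~Gherardi \& A.~Pauly (2021): \emph{Weihrauch complexity in computable analysis}. In: Handbook of Computability and Complexity in Analysis, Springer.

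\bibitem{debrecht} M.~de Brecht (2014): \emph{Levels of discontinuity, limit-computability, and jump operators}. In: Logic, Computation, Hierarchies, De Gruyter. arXiv:1312.0697.

\bibitem{carroy} R.~Carroy (2013): \emph{A quasi-order on continuous functions}. Journal of Symbolic Logic 78.

\bibitem{cp} R.~Carroy \& Y.~Pequignot (2024): \emph{A well-quasi-order for continuous functions}. arXiv:2410.13150.

\bibitem{vems} F.~van Engelen, A.~W.~Miller \& J.~Steel (1987): \emph{Rigid Borel sets and better quasiorder theory}. In: Logic and Combinatorics, Contemporary Mathematics 65.

\bibitem{hardintaylor} C.~S.~Hardin \& A.~D.~Taylor (2013): \emph{The Mathematics of Coordinated Inference}. Springer.

\bibitem{hertling} P.~Hertling (2020): \emph{Forests describing Wadge degrees and topological Weihrauch degrees of certain classes of functions and relations}. Computability 9.

\bibitem{jech} T.~Jech (2003): \emph{Set Theory}, third edition. Springer.

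\bibitem{kechris} A.~S.~Kechris (1995): \emph{Classical Descriptive Set Theory}. Springer.

\bibitem{km} T.~Kihara \& A.~Montalb\'an (2019): \emph{On the structure of the Wadge degrees of bqo-valued Borel functions}. Transactions of the AMS 371. arXiv:1705.07802.

\bibitem{louveau} A.~Louveau (1976): \emph{Une m\'ethode topologique pour l'\'etude de la propri\'et\'e de Ramsey}. Israel Journal of Mathematics 23.

\bibitem{pdb} A.~Pauly \& M.~de Brecht (2013): \emph{Towards Synthetic Descriptive Set Theory: An instantiation with represented spaces}. arXiv:1307.1850.

\bibitem{selivanov} V.~Selivanov (2018): \emph{Well quasiorders and hierarchy theory}. arXiv:1809.02941.

\bibitem{shoreslaman} R.~A.~Shore \& T.~A.~Slaman (1999): \emph{Defining the Turing jump}. Mathematical Research Letters 6.

\bibitem{silver} J.~H.~Silver (1980): \emph{Counting the number of equivalence classes of Borel and coanalytic equivalence relations}. Annals of Mathematical Logic 18.

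\bibitem{simpson} S.~G.~Simpson (1985): \emph{Bqo theory and Fra\"{\i}ss\'e's conjecture}. In R.~Mansfield \& G.~Weitkamp: Recursive Aspects of Descriptive Set Theory, Oxford University Press.

\bibitem{spielmanbona} D.~A.~Spielman \& M.~B\'ona (2000): \emph{An infinite antichain of permutations}. Electronic Journal of Combinatorics 7, N2.

\bibitem{wadge} W.~W.~Wadge (1983): \emph{Reducibility and determinateness on the Baire space}. PhD thesis, University of California, Berkeley.

\bibitem{weihrauch} K.~Weihrauch (1992): \emph{The TTE-interpretation of three hierarchies of omniscience principles}. Informatik-Berichte 130, FernUniversit\"at Hagen.
\end{thebibliography}
\end{document}
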